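\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\rg}{{\rm g}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\bk}{\mathbf k}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
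\newcommand{\pa}{\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Monodromy and differential Galois groups of ramified opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Frenkel and Kazhdan described the Zariski closure of the monodromy of an unramified oper on a curve of genus greater than one, and showed that generically it is the whole group. We extend both results to opers with regular or irregular singularities in any genus. We compute the differential Galois group of every oper satisfying a numerical stability condition, and show that for regular singularities this condition is optimal. We then prove that, for arbitrary fixed principal parts, an oper with very general accessory parameters has the full group as its Galois group whenever there are at least two such parameters and the ramified curve has negative Euler characteristic. With one parameter, the exceptions are exactly the operators of Lam\'e and Darboux--Treibich--Verdier, their third order analogs, and their degenerations.
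\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth connected projective curve of genus $\rg$ over $\C$, and $G$ a simple group of adjoint type. In the analytic Langlands correspondence of Etingof, Frenkel and Kazhdan, $G$ is the dual group (denoted $G^\vee$ in \cite{EFK}), and $G$-{\bf opers} on $X$ serve as Langlands parameters. The possible functorial transfers therefore depend on which subgroups of $G$ arise as the Zariski closure $M_\chi$ of the monodromy of an oper $\chi$.

For unramified opers and $\rg>1$ this is settled by two theorems in \cite{EFK}, Subsection 3.7. The first says that $M_\chi=G$ for generic $\chi$; it is deduced from a transversality theorem of Wakabayashi \cite{Wa}. The second, which rests on an argument of Arinkin, says that $M_\chi$ is always a simple group containing a principal $PGL_2$, and that $\chi$ is induced from an $M_\chi$-oper.

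The correspondence is also formulated with ramification, which is unavoidable in genus $0$ and $1$. In that generality both theorems are false. The Lam\'e equation with integer index has abelian monodromy for every value of its accessory parameter. Moreover, every irreducible connection acquires an oper structure once apparent singularities are allowed \cite{Ar}. The goal of this paper is to find the correct form of the two theorems for ramified opers. We allow irregular singularities, so from now on $M_\chi$ denotes the {\bf differential Galois group}. For regular singularities it is the Zariski closure of the monodromy.

\subsection{Summary of the main results}
Let $\rho$ be the half-sum of positive coroots of $G$ and $\omega_1,\dots,\omega_r$ the fundamental weights. Let $S_\chi\subset G$ be the smallest connected subgroup containing the principal $PGL_2$ such that $\chi$ is induced from an $S_\chi$-oper. It can be read off from the coefficients of $\chi$, and it always contains $M_\chi$.

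1. We attach to every meromorphic oper a real coweight $\delta(\chi)$, its {\bf degree}, defined through the exponents of its formal solutions. We prove that $M_\chi=S_\chi$ whenever $\pair{\omega_j}{\delta(\chi)}>0$ for all $j$ (Theorem \ref{main}). Suppose $\chi$ has regular singularities at $n$ points with residues $\la_x$, and let $\mu_x$ be the dominant conjugate of ${\rm Re}\,\la_x$. Then the hypothesis holds if
\begin{equation}\label{ineq}
\sum_x\pair{\omega_j}{\mu_x}<(2\rg-2+n)\pair{\omega_j}{\rho},\qquad j=1,\dots,r.
\end{equation}
The case $n=0$ is the second theorem of \cite{EFK}. If $2\rg-2+n>0$, condition \eqref{ineq} also holds for all purely imaginary residues, that is, those attached to the spherical unitary principal series.

2. We prove that \eqref{ineq} is optimal for every group and every pointed curve with $2\rg-2+n>0$. As soon as one of the inequalities becomes an equality, there is an oper with residues $\mu_x$ whose monodromy lies in a proper parabolic subgroup (Theorem \ref{sharp}).

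3. We determine when the generic Galois group is $G$, with no restriction on the singularities (Theorem \ref{generic}). Let $D$ be an effective divisor, possibly non-reduced, with $2\rg-2+\deg D>0$. Let $\cA$ be the affine space of opers with singularities bounded by $D$ and with arbitrary fixed principal parts. If $\dim\cA\ge2$, then $M_\chi=G$ for very general $\chi\in\cA$. If $\dim\cA=1$, the same holds except for an explicit list of families, in which $M_\chi$ is always virtually abelian. The case $D=0$ is the first theorem of \cite{EFK}.

We note the following related work. Irreducibility of parabolic $SL_n$-opers with special weights is obtained by a degree count in \cite{BDP,BBDHP}. For a connection with a Coxeter singularity and connected geometric monodromy, the Galois group was determined by Kamgarpour and Sage \cite{KS}, extending Katz \cite{Ka1} and Frenkel--Gross \cite{FG}. Theorem \ref{main} overlaps with these results, but it needs no singularity of a prescribed kind. Its proof combines the classical Fuchs relation with the passage from a Griffiths transverse filtration to a Higgs bundle, as in Simpson's work \cite{Si}. A finite-dimensional identity takes the place of the Hitchin equations. The proof of Theorem \ref{generic} uses the principle that Galois groups can only decrease under specialization (\cite{Ka2}, Section 2.4). The exceptional operators themselves are well known, see \cite{TV,ER}, and second order equations of this kind have been studied by means of Kovacic's algorithm \cite{DL}.

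\subsection{Structure of the paper}
In Section \ref{prelim} we recall meromorphic opers and their Galois groups. In Section \ref{stable} we define the degree, compute the Galois group of a stable oper, prove optimality, and draw consequences for functoriality. In Section \ref{gen} we treat generic opers. We degenerate them to a stable oper of Airy type, and then analyze the one-parameter families, where this degeneration is not available.

\section{Meromorphic opers and their Galois groups}\label{prelim}

\subsection{Principal subalgebras}
In Sections \ref{prelim} and \ref{stable}, $G$ is a semisimple group of adjoint type. Fix a maximal torus $T$ and a Borel subgroup $B=TN$, with Lie algebras $\ft\subset\mathfrak b\subset\g$ and Weyl group $W$. Let $\alpha_j$, $\alpha_j^\vee$, $e_j$, $f_j$ be the simple roots, simple coroots and Chevalley generators. Put $f=\sum f_j$ and complete it to the principal triple $\{e,2\rho,f\}$. The centralizer of this triple in $G$ is trivial.

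Choose a basis $p_1=e,p_2,\dots,p_r$ of the centralizer $\g^e$, defined over $\Q$, with $[\rho,p_i]=(d_i-1)p_i$ and $2=d_1\le\dots\le d_r$. If $G$ is simple, then $d_r=h$ is the Coxeter number, $p_r$ is a highest root vector, and $2<d_i<h$ for $1<i<r$ (\cite{Ko}).

A representation $V$ of $G$ is graded by the eigenvalues of $\rho$, so $V=\bigoplus_{k\in\Z}V_k$. The representation theory of $\mathfrak{sl}_2$ gives
\begin{equation}\label{sl2}
V=\Ker e\oplus fV,\qquad f|_{V_k}\text{ is injective for }k>0,\qquad V_k\subset fV\text{ for }k<0.
\end{equation}

Call a subalgebra $\fs\subset\g$ {\bf principal} if it contains $e$ and $f$.

\begin{lemma}\label{princ}
Principal subalgebras are semisimple. Two conjugate principal subalgebras are equal, and there are only finitely many principal subalgebras.
\end{lemma}

\begin{proof}
A nonzero abelian ideal of $\fs$ is an $\mathfrak{sl}_2$-submodule of $\g$, so it contains some $0\neq y\in\g_0=\ft$. Then $[y,[y,f]]=0$, which forces $y=0$. So $\fs$ is semisimple.

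The element $2\rho$ is regular in $\fs$ and has even eigenvalues, so our triple is principal in $\fs$. If $\fs$ and $\Ad(\gamma)\fs$ are both principal, then the triple and its image under $\gamma$ are therefore conjugate by an inner automorphism of $\Ad(\gamma)\fs$. So we may assume that $\gamma$ centralizes the triple, and then $\gamma=1$. Finally, semisimple subalgebras of $\g$ form finitely many conjugacy classes \cite{Ri}.
\end{proof}

The corresponding connected subgroups will also be called principal. For simple $\g$ they are simple, and are listed in \cite{EFK}, Subsection 3.7, following Dynkin. Besides $\g$ and $\mathfrak{sl}_2$, the list consists of $\mathfrak{sp}_{2m}\subset\mathfrak{sl}_{2m}$; $\mathfrak{so}_{2m+1}\subset\mathfrak{sl}_{2m+1},\mathfrak{so}_{2m+2}$; $G_2\subset\mathfrak{so}_7,\mathfrak{so}_8,\mathfrak{sl}_7$; and $F_4\subset E_6$. Our proofs do not use this list.

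\subsection{Meromorphic opers}\label{mero}
We refer to \cite{BD} and \cite{F}, Sections 4.2 and 9.1, for the facts about opers in this subsection and the next. A {\bf meromorphic oper} is an oper on a nonempty Zariski open subset of $X$. In terms of a nonconstant $z\in\C(X)$, it is a connection $d+(f+b)dz$ with $b\in\mathfrak b\otimes\C(X)$, up to gauge transformations from $N(\C(X))$. It has a unique {\bf canonical form}
\begin{equation}\label{can}
\nabla=d+(f+v)dz,\qquad v=\sum_{i=1}^r v_ip_i.
\end{equation}
The canonical forms in two coordinates $z,w$ are related by a gauge transformation $\exp(\psi e)\rho(dz/dw)$, where the function $\psi$ depends only on $z$ and $w$. Thus $v_1$ transforms as a projective connection, and $v_i(dz)^{d_i}$ is a rational $d_i$-differential for $i>1$.

Let $s$ be a nonzero rational section of the bundle associated with a representation $V$. In the trivialization \eqref{can}, write $s=s_k+s_{k+1}+\cdots$ with $s_j\in V_j\otimes\C(X)$ and $s_k\ne0$. We call $s_k$ the {\bf symbol} of $s$. It is unchanged by the action of $N$. Hence $s_k(dz)^k$ is a well defined $V_k$-valued rational section of $K_X^k$.

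Let $\fs_\chi$ be the subalgebra generated by $e$, $f$ and the values of $v$, and let $S_\chi$ be the corresponding principal subgroup. It does not depend on $z$. The oper $\chi$ is induced from a principal subgroup $S$ exactly when $S_\chi\subset S$.

Fix a point $x_0$ at which $z$ is a local coordinate and $v$ is regular. The differential Galois group is a closed subgroup $M_\chi\subset G$ with the following property (\cite{PS}): for every $V$, taking the fiber at $x_0$ is a bijection from $\nabla$-stable subspaces of $V\otimes\C(X)$ to $M_\chi$-stable subspaces of $V$. Its formation commutes with extension of algebraically closed fields of constants (\cite{Ka1}, Section 1).

By Chevalley's theorem, every closed subgroup of $G$ is the stabilizer of a line in some representation. A line stabilized by $S_\chi$ gives a constant $\nabla$-stable line, so
\begin{equation}\label{easy}
M_\chi\subset S_\chi.
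\end{equation}

\subsection{Regular singularities}\label{regsing}
Let $z$ be a local parameter at $x$. The substitution $y=z^{-\rho}y_1$ turns $\nabla y=0$ into
\begin{equation}\label{fuchs}
zy_1'=R(z)y_1,\qquad R(z)=\rho-f-\sum_i z^{d_i}v_ip_i.
\end{equation}
The oper has a {\bf regular singularity} at $x$ if $R$ is regular at $0$. Its {\bf residue} $\la_x\in\ft/W$ is then the class of the semisimple part of $R(0)$. Every class occurs, and it determines the numbers $(z^{d_i}v_i)(0)$. The semisimple part of the local monodromy is conjugate to $\exp(2\pi i\la_x)$.

If the same substitution takes some other representative $d+(f+b)dz$ to an equation $zy_1'=R(z)y_1$ with $R$ regular, then the singularity is regular and the residue is again the class of $R(0)$.

With this convention a nonsingular point has residue $\rho$. For $G=PGL_m$, the values $\alpha(\la_x)$ of the roots are the differences of the characteristic exponents.

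\subsection{Accessory families}\label{acc}
Let $D=\sum n_xx$ be an effective divisor of degree $n$, with $2\rg-2+n>0$. An oper has {\bf singularities bounded by} $D$ if $z^{d_in_x}v_i$ is regular at $x$ for all $i$ and $x$, where $z$ is a local parameter at $x$. The classes of these functions modulo $z^{n_x}$ are its {\bf principal parts}. An {\bf accessory family} $\cA$ is the set of all such opers with given principal parts. For reduced $D$ this means fixing the residues.

Locally on $X$, the opers with given principal parts form a torsor over $\bigoplus_iK_X^{d_i}((d_i-1)D)$. Each summand has degree greater than $2\rg-2$, so its $H^1$ vanishes. Hence $\cA$ is nonempty for any principal parts, and it is an affine space over $\bigoplus_iA_ip_i$, where
\begin{equation}\label{dims}
A_i=H^0\big(X,K_X^{d_i}((d_i-1)D)\big),\qquad \dim A_i=\rg-1+(d_i-1)(2\rg-2+n).
\end{equation}

\section{The Galois group of a stable oper}\label{stable}

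\subsection{The degree of an oper}
Fix a $\Q$-linear map $\kappa:\C\to\R$ with $\kappa(1)=1$. The main example is $\kappa={\rm Re}$. It induces a map $\kappa:\ft\to\ft_\R$, where $\ft_\R$ is the real span of the coroots.

Let $z$ be a local parameter at $x\in X$. We use the Hukuhara--Turrittin--Levelt theorem for $G$-connections \cite{BV}. It gives $l\ge1$ and $\gamma\in G(\C(\!(z^{1/l})\!))$ such that the substitution $y=\gamma y_1$ turns $\nabla y=0$ into
\begin{equation}\label{HTL}
dy_1=\Big(dQ+\Lambda\frac{dz}{z}\Big)y_1.
\end{equation}
Here $Q\in z^{-1/l}\ft[z^{-1/l}]$, the element $\Lambda\in\g$ commutes with $Q$, and its semisimple part $\Lambda_s$ lies in $\ft$.

Let $\cK$ be the field of Hahn series in $z$ with complex coefficients and real exponents, and $\cO$ its valuation ring. Since $B\backslash G$ is proper and $\cO$ is local, $G(\cK)=B(\cK)G(\cO)$. So there is $m_x\in\ft_\R$ with
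\begin{equation}\label{iwa}
\widehat\gamma:=\gamma\, z^{\kappa(\Lambda_s)}\in N(\cK)\,z^{m_x}\,G(\cO).
\end{equation}

This coweight has an intrinsic description. For a dominant weight $\omega$ of $G$, let $V^\omega$ be the irreducible representation with lowest weight $-\omega$, and $\ell_\omega:V^\omega\to\C$ its lowest weight coordinate. The {\bf scalar formal solutions} of type $\omega$ are the expressions $\ell_\omega(\gamma e^Qz^\Lambda u)$, $u\in V^\omega$. They are sums of monomials $e^{p(z)}z^a(\log z)^k$.

\begin{lemma}\label{intrinsic}
The number $-\pair{\omega}{m_x}$ is the least value of $\kappa(a)$ over all monomials occurring in scalar formal solutions of type $\omega$. In particular, $m_x$ is independent of the choices made, and $m_x=0$ at a nonsingular point.
\end{lemma}

\begin{proof}
The functional $\ell_\omega$ is $N$-invariant, so \eqref{iwa} gives $\min_{u\in V^\omega}\ord\ell_\omega(\widehat\gamma u)=-\pair{\omega}{m_x}$. This minimum and the one in the statement may both be computed on joint eigenvectors $u$ of $Q$ and $\Lambda_s$. If the eigenvalues are $p$ and $b$, then
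$$
\ell_\omega(\widehat\gamma u)=z^{\kappa(b)}\ell_\omega(\gamma u),\qquad
\ell_\omega(\gamma e^Qz^\Lambda u)=e^pz^b\sum_k\ell_\omega\big(\gamma(\Lambda-\Lambda_s)^ku\big)\frac{(\log z)^k}{k!}.
$$
On this eigenspace both minima equal $\kappa(b)+\min_u\ord\ell_\omega(\gamma u)$.
\end{proof}

\begin{definition}
The {\bf degree} of $\chi$ is
$$
\delta(\chi)=(2\rg-2)\rho-\sum_{x\in X}m_x\in\ft_\R.
$$
The oper is $\kappa$-{\bf stable} if $\pair{\omega_j}{\delta(\chi)}>0$ for all $j$. It is {\bf stable} if it is $\kappa$-stable for some $\kappa$.
\end{definition}

\subsection{Two kinds of singular points}
For simple $G$, we say that $\chi$ has a {\bf Coxeter singularity of order} $k$ at $x$ if $k>h$ is prime to $h$, $v_r$ has a pole of order $k$, and $v_i$ has a pole of order less than $kd_i/h$ for $i<r$.

\begin{lemma}\label{local}
(i) Suppose $\chi$ has a regular singularity at $x$, and let $\mu_x$ be the dominant conjugate of $\kappa(\la_x)$. Then $\pair{\omega_j}{m_x}\le\pair{\omega_j}{\mu_x-\rho}$ for all $j$.

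(ii) At a Coxeter singularity of order $k$ we have $m_x=-\frac kh\rho$.
\end{lemma}

\begin{proof}
(i) Consider the Fuchsian system \eqref{fuchs} in $V^\omega$. Every exponent $a$ occurring in a solution lies in $\pair{\nu}{\la_x}+\Z_{\ge0}$ for some weight $\nu$ of $V^\omega$. Hence $\kappa(a)\ge-\pair{\omega}{\mu_x}$. Also $\ell_\omega(y)=z^{\pair{\omega}{\rho}}\ell_\omega(y_1)$. Now apply Lemma \ref{intrinsic} to a positive multiple $\omega$ of $\omega_j$ in the root lattice.

(ii) Put $\tau=z^{1/h}$ and substitute $y=\rho(\tau)^{-k}y_1$. The connection form becomes
$$
\Omega(\tau)=\tau^{-k}(\phi+O(\tau))\,dz,\qquad \phi=f+cp_r,\quad c\ne0.
$$
For a primitive $h$-th root of unity $\zeta$ it has the symmetry $\Omega(\zeta\tau)=\Ad\rho(\zeta^k)\,\Omega(\tau)$. The element $\phi$ is regular semisimple \cite{Ko}. Let $\fc$ be its centralizer, so that $\g=\fc\oplus[\phi,\g]$. Both summands are preserved by $\rho(\zeta)$, which rescales $\phi$.

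Since $k>h$, we can remove the $[\phi,\g]$-component of $\Omega$ order by order, using gauge transformations $\exp(\tau^j\xi_j)$, $j\ge1$, with uniquely determined $\xi_j\in[\phi,\g]$. By uniqueness, the resulting $\fc$-valued form has the same symmetry. So its residue is fixed by $\rho(\zeta^k)$. The fixed subalgebra of $\rho(\zeta^k)$ is $\ft$, because all roots have height less than $h$ in absolute value. As $\fc\cap\ft=0$, the residue vanishes.

Removing the regular part of the form and conjugating $\fc$ to $\ft$, we reach \eqref{HTL} with $\Lambda=0$ and $\gamma\in\rho(\tau)^{-k}G(\C[[\tau]])$. This proves (ii).
\end{proof}

\subsection{Computation of the Galois group}

\begin{theorem}\label{main}
If $\chi$ is a stable meromorphic oper, then $M_\chi=S_\chi$. In particular, $M_\chi$ is a connected semisimple group containing the principal $PGL_2$, and $\chi$ is induced from an $M_\chi$-oper.
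\end{theorem}

The proof rests on two lemmas. The first is a form of the Fuchs relation, and holds for every meromorphic oper.

\begin{lemma}\label{fuchsrel}
Let $s$ span a $\nabla$-stable line in $V\otimes\C(X)$, and let $s_k$ be its symbol. Then $fs_k=0$, and $\pair{\nu}{\delta(\chi)}\ge0$ for every weight $\nu$ of $T$ occurring in $s_k$.
\end{lemma}

\begin{proof}
Write $\nabla s=-\eta s$, where $\eta$ is a rational $1$-form. The component of this equation in $V_{k-1}$ is $fs_k=0$.

Fix $x\in X$ and put $a_x=\Res_x\eta$. Let $\sigma$ be a nonzero component of $\gamma^{-1}s$ in a joint eigenspace of $Q$ and $\Lambda_s$, with eigenvalues $p$ and $b$. By \eqref{HTL},
$$
d\sigma-\Lambda\sigma\frac{dz}z=(dp-\eta)\sigma.
$$
Let $z^c\sigma_0$ be the leading term of $\sigma$, so $c\in\Q$. The left side has order at least $c-1$, so $dp-\eta$ has at most a simple pole. Its residue is $-a_x$. Comparing coefficients of $z^{c-1}$ gives $\Lambda\sigma_0=(c+a_x)\sigma_0$. Hence $c=b-a_x$, and since $c$ is rational, $c=\kappa(b)-\kappa(a_x)$.

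This holds for every component $\sigma$. Therefore $z^{\kappa(a_x)}\widehat\gamma^{-1}s\in V\otimes\cO$. By \eqref{iwa}, some element of $N(\cK)$ moves $s$ into $z^{-\kappa(a_x)}z^{m_x}(V\otimes\cO)$, and it does not change the symbol. So if $s_\nu$ is a nonzero coordinate of $s_k$ of weight $\nu$, then
$$
\ord_xs_\nu\ge\pair{\nu}{m_x}-\kappa(a_x).
$$
Now $s_\nu$ is a rational section of $K_X^k$, where $k=\pair{\nu}{\rho}$. Summing over $x$ and using $\sum_xa_x=0$, we obtain $(2\rg-2)\pair{\nu}{\rho}\ge\sum_x\pair{\nu}{m_x}$.
\end{proof}

\begin{lemma}\label{linalg}
Let $\delta=\sum a_j\alpha_j^\vee$ with all $a_j>0$. Let $0\ne u\in V_k$ satisfy $fu=0$, and suppose that $\pair{\nu}{\delta}\ge0$ for every weight $\nu$ occurring in $u$. Then $k=0$ and $eu=0$.
\end{lemma}

\begin{proof}
Choose a positive Hermitian form on $V$ for which $e_j$ is adjoint to $f_j$ and the weight spaces are orthogonal. Put $f'=\sum\sqrt{a_j}f_j$ and $e'=\sum\sqrt{a_j}e_j$. These are mutually adjoint, and $[e',f']=\delta$. Choose $b\in T$ with $\Ad(b)f=f'$, and put $u'=bu$. Then $f'u'=0$, and $u'$ has the same weights as $u$. Hence
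$$
0\le(\delta u',u')=\|f'u'\|^2-\|e'u'\|^2=-\|e'u'\|^2.
$$
So $e'u'=0$, which means that $u'$ is orthogonal to $f'V$. Thus $u\notin fV$, and \eqref{sl2} gives $k\ge0$. Since $fu=0$, it also gives $k\le0$. Finally, a vector in $V_0$ killed by $f$ is killed by $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a line in a representation $V$ whose stabilizer is $M_\chi$. Let $s$ span the corresponding $\nabla$-stable line. Stability says that the coefficients of $\delta(\chi)$ in the basis of simple coroots are positive. So Lemmas \ref{fuchsrel} and \ref{linalg} apply to the values of the symbol of $s$. They show that $s=s_0+s_1+\cdots$, where $s_0\ne0$ and $es_0=fs_0=0$.

Rescale $s$ so that some coordinate of $s_0$ equals $1$. For some $\eta\in\C(X)$ we have
\begin{equation}\label{flat}
s'+\eta s+fs+vs=0.
\end{equation}
The component of \eqref{flat} in $V_0$ is $(s_0'+\eta s_0)+fs_1=0$. The first summand lies in $\Ker e$, so both summands vanish by \eqref{sl2}. It follows that $\eta=0$, that $s_0$ is constant, and that $s_1=0$.

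Suppose that $s_1=\dots=s_j=0$ for some $j\ge1$, and let $v_{(j)}$ be the component of $v$ in $\g_j$. The component of \eqref{flat} in $V_j$ is
$$
v_{(j)}s_0+fs_{j+1}=0.
$$
Since $e$ commutes with $v_{(j)}$ and kills $s_0$, the first summand lies in $\Ker e$. So $v_{(j)}s_0=0$ and $s_{j+1}=0$.

By induction, $s$ is a constant vector killed by $e$, $f$ and all values of $v$. It is therefore fixed by $S_\chi$, and it spans the line we started with. Thus $S_\chi\subset M_\chi$. The opposite inclusion is \eqref{easy}.
\end{proof}

Combining the theorem with Lemma \ref{local} gives an explicit criterion.

\begin{corollary}\label{explicit}
Suppose the only singularities of $\chi$ are regular singularities at $n$ points $x$ and, if $G$ is simple, Coxeter singularities of orders $k_1,\dots,k_m$, $m\ge0$. Let $\mu_x$ be the dominant conjugate of $\kappa(\la_x)$. If
$$
\sum_x\pair{\omega_j}{\mu_x}<\Big(2\rg-2+n+\sum_{i=1}^m\frac{k_i}h\Big)\pair{\omega_j}{\rho}\qquad\text{for all }j,
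$$
then $M_\chi=S_\chi$.
\end{corollary}

\begin{example}\label{airy}
Let $G$ be simple. The {\bf Airy oper}
\begin{equation}\label{airyop}
d+\Big(f+\sum_{1<i<r}c_ip_i+wp_r\Big)dw,\qquad c_i\in\C,
\end{equation}
on $\mathbb P^1$ has a single singular point, a Coxeter singularity of order $2h+1$ at infinity. Its degree is $\rho/h$, so it is stable. The Lie algebra of its Galois group is thus generated by $e$, $f$, $p_r$ and $\sum c_ip_i$; compare \cite{KS}.

The $c_i$ can be chosen so that this group is $G$. Indeed, each of the finitely many proper principal subalgebras meets the span of $p_2,\dots,p_r$ in a proper subspace. It suffices to take $\sum_{1<i\le r}c_ip_i$ outside these subspaces.
\end{example}

\subsection{Optimality}

\begin{theorem}\label{sharp}
Let $D$ consist of $n$ distinct points, with $2\rg-2+n>0$, and let $\mu_x\in\ft_\R$, $x\in D$, be dominant. Consider the opers with singularities bounded by $D$ such that ${\rm Re}\,\la_x$ lies in the convex hull of $W\mu_x$ for all $x\in D$. The following are equivalent:

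(i) the inequalities \eqref{ineq} hold;

(ii) $M_\chi=S_\chi$ for every such oper;

(iii) no such oper has monodromy in a proper parabolic subgroup.

\noindent Moreover, if equality holds in \eqref{ineq} for some $j$, then there is an oper with singularities bounded by $D$ and residues exactly $\mu_x$ whose monodromy lies in a proper parabolic subgroup.
\end{theorem}

\begin{proof}
On the convex hull of $W\mu_x$, the function $\omega_j$ is largest at $\mu_x$. So (i) implies (ii) by Corollary \ref{explicit}. A reductive subgroup of a proper parabolic lies in a Levi subgroup, so it has a nontrivial centralizer. Hence the principal $PGL_2$ lies in no proper parabolic, and (ii) implies (iii). If (i) fails, multiplying all $\mu_x$ by a suitable number in $(0,1]$ produces equality for some $j$. It thus remains to prove the last assertion.

Let $\fl$ be the standard Levi subalgebra with simple roots $\alpha_i$, $i\ne j$. Then $\fl=\fl'\oplus\C\varpi$, where $\fl'=[\fl,\fl]$ and $\varpi$ is the $j$-th fundamental coweight. Let $\{e_L,2\rho_L,f_L\}$ be the principal triple of $\fl'$, with $f_L=f-f_j$. Write
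$$
\rho=\rho_L+c\varpi,\qquad \mu_x=\mu_x'+c_x\varpi,\qquad \mu'_x\in\fl'\cap\ft.
$$
Since $\omega_j$ vanishes on $\fl'\cap\ft$, the assumed equality reads $\sum_xc_x=(2\rg-2+n)c$.

Fix a nonconstant $z\in\C(X)$. By Subsection \ref{acc}, there is an $\fl'$-oper $d+(f_L+v_L)dz$ with singularities bounded by $D$ and residues $\mu_x'$. Put $b_x=c-c_x$ for $x\in D$ and $b_x=0$ otherwise. The numbers $c\ord_x(dz)+b_x$ add up to zero, so they are the residues of a rational $1$-form $\vartheta$ with simple poles. Consider the meromorphic $G$-oper
$$
\nabla=d+(f+v_L)dz+\varpi\vartheta.
$$
Its connection form takes values in the proper parabolic subalgebra generated by $\fl$ and $f_j$. So its monodromy lies in the corresponding subgroup.

To find the singularities of $\nabla$, let $w$ be a local parameter at $x$. Let $\exp(\psi e_L)\rho_L(dz/dw)$ be the gauge transformation taking the $\fl'$-oper to its canonical form $d+(f_L+\widetilde v_L)dw$. Since $e_L$ commutes with $f_j$ and $\varpi$, the transformation $\exp(\psi e_L)\rho(dz/dw)$ takes $\nabla$ to
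$$
d+(f+\widetilde v_L)dw+\varpi\big(\vartheta-c\,d\log(dz/dw)\big).
$$
The last $1$-form has at most a simple pole at $x$, with residue $b_x$. So the oper is nonsingular if $x\notin D$. If $x\in D$, the singularity is regular, and in the notation of Subsection \ref{regsing}
$$
R(0)=R_L(0)+(c-b_x)\varpi-f_j.
$$
The class of this element in $\ft/W$ is that of its component in $\fl$, namely $\mu_x'+c_x\varpi=\mu_x$.
\end{proof}

\subsection{Consequences for functoriality}
The discussion of functoriality in \cite{EFK}, Subsection 3.9, is based on a stratification of the space of opers by principal subgroups. This stratification persists under the following kinds of ramification.

\begin{corollary}\label{funct}
Let $D$ be reduced, with $2\rg-2+n>0$, and let $\cA$ be the accessory family with residues $\la_x$. Assume one of the following:

(a) all $\la_x$ are purely imaginary;

(b) $\rg\ge2$ and all ${\rm Re}\,\la_x$ lie in the convex hull of $W\rho$;

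(c) the $\Q$-span of the numbers $\alpha_j(\la_x)$ does not contain $1$.

\noindent Then $M_\chi$ is a principal subgroup for every $\chi\in\cA$. For a principal subgroup $S$, the opers in $\cA$ whose monodromy can be conjugated into $S$ are exactly those induced from $S$-opers. They form an affine subspace of $\cA$, possibly empty.
\end{corollary}

\begin{proof}
Apply Corollary \ref{explicit}, with $\kappa={\rm Re}$ in (a) and (b), and with $\kappa$ vanishing on the given span in (c). If $M_\chi=S_\chi$ lies in a conjugate of $S$, then this conjugate is principal, so it equals $S$ by Lemma \ref{princ}. The condition $S_\chi\subset S$ is linear in $v$.
\end{proof}

\begin{corollary}\label{indep}
Let $\chi_1,\dots,\chi_m$ be opers on $X$ for simple groups $G_1,\dots,G_m$. Suppose they are $\kappa$-stable for the same $\kappa$, and $S_{\chi_i}=G_i$. Then their joint Galois group is $G_1\times\dots\times G_m$, unless for some $i\ne j$ an isomorphism $\g_i\to\g_j$ preserving the principal triples carries the canonical form of $\chi_i$ to that of $\chi_j$.
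\end{corollary}

\begin{proof}
The degree of the product oper $\chi$ is computed factor by factor, so $\chi$ is stable. The algebra $\fs_\chi$ surjects onto each $\g_i$. If it is proper, Goursat's lemma shows that its image in some $\g_i\oplus\g_j$ is the graph of an isomorphism. This isomorphism matches $e$, $f$ and $v$.
\end{proof}

\begin{example}
Irreducibility cannot replace stability in Theorem \ref{main}. Let $\rg>1$, and take unramified $PGL_2$-opers $\pa^2-u_1$ and $\pa^2-u_2$ such that $u_1-u_2$ has $n=4\rg-4$ simple zeros. Products of their solutions satisfy a fourth order equation whose Wronskian is proportional to $u_1-u_2$. It defines a $PGL_4$-oper with exponents $0,1,2,4$ at these zeros. For a suitable numbering of the simple roots, $\pair{\omega_j}{\mu_x-\rho}=\frac34,\frac12,\frac14$, while $\pair{\omega_j}{\rho}=\frac32,2,\frac32$. So two of the inequalities \eqref{ineq} hold, and the remaining one is an equality. By Corollary \ref{indep}, the Galois group is $PGL_2\times PGL_2$. This subgroup of $PGL_4$ is irreducible, but contains no regular unipotent element.
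\end{example}

\section{The Galois group of a generic oper}\label{gen}

\subsection{Integrable families}\label{integ}
From now on $G$ is simple, $D$ is any effective divisor of degree $n$ with $2\rg-2+n>0$, and $\cA$ is an accessory family. By \eqref{dims}, $\dim A_r\ge2$ except in four cases, in all of which $G=PGL_h$. If $(\rg,n,h)=(0,3,2)$, then $\cA$ is a point. If
\begin{equation}\label{three}
(\rg,n,h)=(1,1,2),\quad(0,4,2),\quad(0,3,3),
\end{equation}
then $\cA$ is a line.

In the cases \eqref{three}, let $q$ span $A_r$. In genus $1$ it has no zeros or poles, and in genus $0$ its divisor is $-(h-1)D$. Let $Y\to X$ be the smallest cover on which $q=(dw)^h$ for a rational $1$-form $dw$. If $D$ is reduced, then $Y$ is an elliptic curve. Otherwise $Y=\mathbb P^1$, and the poles of $dw$ are the points above the multiple points of $D$. After rescaling $w$, a global coordinate $\xi$ on $Y$ is given by the following table.
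$$
\begin{array}{c|cccc|cc}
&\multicolumn{4}{c|}{h=2}&\multicolumn{2}{c}{h=3}\\
\text{multiplicities of }D&2,1,1&2,2&3,1&4&2,1&3\\ \hline
\deg(Y/X)&2&1&2&1&3&1\\
\xi&e^w&e^w&w&w&w&w
\end{array}
$$
In genus $0$, above each simple point of $D$ the cover is totally ramified of degree $h$.

In the coordinate $w$, the family $\cA$ consists of the scalar operators $L-t$, $t\in\C$, where
$$
L=\pa_w^2+a_2\quad\text{or}\quad L=\pa_w^3+a_2\pa_w+a_3,\qquad a_j\in\C(Y).
$$
Deck transformations act on $w$ by affine maps, so they preserve the differentials $a_j(dw)^j$.

\begin{definition}\label{intdef}
A one-dimensional accessory family in genus $1$ is {\bf integrable} if the exponent difference at the point $D$ is an odd integer. In genus $0$ it is {\bf integrable} if

(a) at each simple point of $D$, all differences of two exponents lie in $\frac1h\Z\setminus\Z$; and

(b) the functions $a_j$ are regular at the poles of $dw$.
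\end{definition}

For $h=2$ these are, up to an affine change of $w$, the families $\pa_w^2-U-t$ with $U$ one of
$$
m(m+1)\wp(w),\quad \sum_{i=0}^3m_i(m_i+1)\wp(w-w_i),\quad \frac{m_0(m_0+1)}{\sin^2w}+\frac{m_1(m_1+1)}{\cos^2w},\quad \frac{m(m+1)}{w^2},\quad 0.
$$
Here $m,m_i\in\Z$, and $w_i$ are the half-periods. For $h=3$ and reduced $D$, they are the $\Z/3$-symmetric operators on the equianharmonic curve with poles at the fixed points and with integer exponents distinct modulo $3$. For $h=3$ and non-reduced $D$, the operator $L$ is $w^{-3}\prod_i(w\pa_w-b_i)$, with integers $b_i$ distinct modulo $3$, or $\pa_w^3+c\pa_w$.

As usual, {\bf very general} means outside a countable union of proper closed subvarieties.

\begin{theorem}\label{generic}
Let $\cA$ be an accessory family of positive dimension.

(i) If $\cA$ is not one of the integrable one-dimensional families, then $M_\chi=G$ for very general $\chi\in\cA$. If moreover $D$ is reduced, the opers with Zariski dense monodromy form a nonempty Zariski open subset of $\cA$.

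(ii) If $\cA$ is integrable, then the identity component of $M_\chi$ is abelian for every $\chi\in\cA$.
\end{theorem}

\begin{remark}
The omitted cases are classical. If $2\rg-2+n\le0$, an oper with singularities bounded by $D$ has constant coefficients in a suitable coordinate (linear or logarithmic), and $M_\chi$ is abelian. If $\cA$ is a point, it is a hypergeometric equation or one of its confluent forms, for which see \cite{Ki,DL}.
\end{remark}

\subsection{Degeneration to the Airy oper}
We use the following standard test.

\begin{lemma}\label{test}
There are two irreducible representations of $G$ such that every proper closed subgroup $M\subset G$ acts reducibly on at least one of them.
\end{lemma}

\begin{proof}
If $\dim M>0$, then ${\rm Lie}\,M$ is a nonzero proper $M$-stable subspace of $\g$. If $M$ is finite, Jordan's theorem gives an abelian subgroup of index at most a constant $J=J(G)$. Then $M$ acts reducibly on every representation of dimension greater than $J$.
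\end{proof}

The next proposition applies to more general linear families than the accessory ones.

\begin{proposition}\label{degen}
Let $\chi_0$ be any meromorphic oper, and let $A_i$ be finite-dimensional spaces of rational $d_i$-differentials on $X$. Suppose that $\dim A_r\ge2$ and $A_i\ne0$ for $1<i<r$. Then $M_\chi=G$ for very general $\chi\in\chi_0+\bigoplus_iA_ip_i$.
\end{proposition}

\begin{proof}
The family is defined over a countable algebraically closed subfield of $\C$. Call a member generic if its affine coordinates are algebraically independent over this subfield. Automorphisms of $\C$ over the subfield permute the generic members transitively, and by Lemma \ref{test} they preserve the property $M_\chi=G$. So it suffices to find one generic member with this property. We may assume that $\chi_0$ is generic.

Choose $c_i$ as in Example \ref{airy}, so that the Airy oper \eqref{airyop} has Galois group $G$. Let $x\in X$ be a general point, and $z\in\C(X)$ a local parameter at $x$. Then $\chi_0$ is nonsingular at $x$, and there are $q_i\in A_i$ with
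$$
q_i=(c_i+O(z))(dz)^{d_i}\quad(1<i<r),\qquad q_r=(z+O(z^2))(dz)^h.
$$
For $q_r$ we use that the ratio of two independent elements of $A_r$ is unramified at a general point.

Let $\bk_0\subset\C$ be a countable algebraically closed field over which all these data are defined. Let $\ep\in\C$ be transcendental over $\bk_0$, and let $\bk\subset\C$ be the algebraic closure of $\bk_0(\ep)$. Put
$$
\chi_\ep=\chi_0+\sum_{1<i<r}\ep^{-d_i}q_ip_i+\ep^{-h-1}q_rp_r.
$$
This member is generic. Indeed, a polynomial relation among its coordinates would hold identically in $\ep^{-1}$, hence also for $\chi_0$.

Embed $\bk$ into the field of Puiseux series in $\ep$ over $\bk_0$. Expand elements of $\bk_0(X)$ in powers of $z$ and substitute $z=\ep w$. Together these maps give a homomorphism
$$
\bk\otimes_{\bk_0}\bk_0(X)\longrightarrow\bigcup_{l\ge1}\bk_0(w)(\!(\ep^{1/l})\!)
$$
compatible with $d/dw$. It is injective on $\bk[z]$, and its source is a domain algebraic over $\bk[z]$. So it is injective and extends to $\bk(X)$. In the coordinate $w$, the canonical form of $\chi_\ep$ has coefficients $\ep^{d_i}v_i(\ep w)\in\bk_0[w][[\ep]]$. Modulo $\ep$ it is the Airy oper \eqref{airyop}.

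Suppose $M_{\chi_\ep}\ne G$. By Lemma \ref{test}, for some irreducible $V$ there is a nonzero proper $\nabla$-stable subspace of $V\otimes\bk(X)$. For suitable $l$ it gives such a subspace of $V\otimes\bk_0(w)(\!(\ep^{1/l})\!)$. Its intersection with $V\otimes\bk_0(w)[[\ep^{1/l}]]$ is a $\nabla$-stable direct summand of the same rank. Reducing modulo $\ep^{1/l}$, we get a nonzero proper subspace of $V\otimes\bk_0(w)$ stable under the Airy connection. This is impossible, since its Galois group is $G$.
\end{proof}

\subsection{Families with one accessory parameter}
We now consider the cases \eqref{three}, with the notation of Subsection \ref{integ}. Let $\bk_0\subset\C$ be a countable algebraically closed field over which $X$, $D$, $Y$, $dw$ and $L$ are defined.

\begin{proposition}\label{necess}
If the oper $L-t$ has Galois group different from $G$ for some $t\notin\bk_0$, then $\cA$ is integrable.
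\end{proposition}

\begin{proof}
Put $\ep=t^{-1/h}$. Let $\bk\subset\C$ be the algebraic closure of $\bk_0(t)$, embedded into Puiseux series in $\ep$. Below, a prime denotes $\pa_w$. The logarithmic derivative $u=y'/y$ of a solution of $Ly=ty$ satisfies the Riccati equation
\begin{equation}\label{ric}
u^2+u'+a_2=t\qquad\text{or}\qquad u^3+3uu'+u''+a_2u+a_3=t.
\end{equation}
Replacing $L$ by its adjoint $(-1)^hL^*$ and $t$ by $(-1)^ht$ changes neither the hypothesis nor the conclusion. We first show that, after such a replacement if necessary, \eqref{ric} has a solution in $\bk(Y)$.

The Galois group $H$ of $Ly=ty$ over $\bk(Y)$ is a proper subgroup of $SL_h$. Its identity component $H^\circ$ is the Galois group over a finite Galois cover $\widetilde Y$ of $Y$, unramified away from $D$. In characteristic zero such covers do not change under extension of an algebraically closed ground field, so $\widetilde Y\to Y$ is defined over $\bk_0$. Thus we have an embedding
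$$
\bk(\widetilde Y)\hookrightarrow\bigcup_l\bk_0(\widetilde Y)(\!(\ep^{1/l})\!),
$$
where $\pa_w$ and ${\rm Gal}(\widetilde Y/Y)$ act on the coefficients.

Since $h\le3$, either $H^\circ$ preserves a line in the standard representation or its dual, or $h=3$ and $H^\circ=SO_3$. In the latter case, write the equation as $\ep\mathbf y'=(C+O(\ep))\mathbf y$, where $\mathbf y=(y,\ep y',\ep^2y'')$ and $C$ is a cyclic permutation matrix. The symmetric square of this system has a nonzero solution over $\bk(\widetilde Y)$. Its leading coefficient in $\ep$ is killed by $C$, acting on ${\rm Sym}^2$ as a derivation. But the eigenvalues of this action are sums of two cube roots of unity, and so are nonzero. Hence this case does not occur.

We may therefore assume that \eqref{ric} has a solution $u\in\bk(\widetilde Y)$. The derivation $\pa_w$ does not lower the order in $\ep$. So the leading term of $u$ is $\zeta\ep^{-1}$ with $\zeta^h=1$. This term determines $u$: if two solutions with the same leading term differed by $\Delta\ne0$, subtracting their equations would leave the uncancelled leading term of $h(\zeta/\ep)^{h-1}\Delta$. Hence $u$ is invariant under ${\rm Gal}(\widetilde Y/Y)$, that is, $u\in\bk(Y)$.

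Suppose $\rg=1$, so $Y=X$. Let $\theta$ be the exponent difference at $D$. The residue of $u\,dw$ at $D$ is one of the exponents $(1\pm\theta)/2$, and its other residues are integers. Their sum is zero, so $\theta$ is an odd integer.

Suppose $\rg=0$, and let $x$ be a simple point of $D$. The solutions of $Ly=ty$ form a local system on $X\setminus D$. The $h$ branches of $u\,dw$ on $X$ are logarithmic differentials of solutions $y_1,\dots,y_h$. Their leading terms in $\ep$ are the $h$ distinct multiples of $\ep^{-1}dw$ by $h$-th roots of unity. The Wronskian of the $y_i$, divided by $y_1\cdots y_h$, thus has a nonzero Vandermonde determinant as its leading term. So the $y_i$ are independent. The monodromy around $x$ permutes the lines $\C y_i$ cyclically. Its eigenvalues are therefore proportional to the distinct $h$-th roots of unity, which is condition (a) of Definition \ref{intdef}.

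Finally, suppose that condition (b) fails. Replacing $\xi=e^w$ by its inverse if necessary, we may assume that it fails at $\xi=\infty$. Let $n_j$ be the order of the pole of $a_j$ there, and put $c=\max_jn_j/j>0$. The substitution $\xi=\ep^{-1/c}\eta$ embeds $\bk(Y)$ into $\bigcup_l\bk_0(\eta)(\!(\ep^{1/l})\!)$. The derivation $\pa_w$ becomes $\ep^{1/c}\pa_\eta$ or $\pm\eta\pa_\eta$, so again it does not lower the order in $\ep$. The series $\ep^ja_j$ is regular at $\ep=0$, with value $C_j\eta^{cj}$, where the constants $C_j$ are not all zero.

By \eqref{ric}, $\ep u$ is also regular at $\ep=0$. Its value $\bar u\in\bk_0(\eta)$ satisfies
$$
1=\bar u^h+\sum_{j=2}^hC_j\eta^{cj}\bar u^{h-j}=\prod_{i=1}^h(\bar u-\beta_i\eta^c),
$$
where the constants $\beta_i$ add up to zero and are not all zero. Being integral over $\bk_0[\eta]$, the function $\bar u$ is a polynomial. So each factor on the right is a unit of $\bk_0[\eta^{1/l}]$ for suitable $l$, hence a constant. Taking differences, we see that all $\beta_i$ are equal, hence zero. This contradiction proves (b).
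\end{proof}

\subsection{Proof of Theorem \ref{generic}}
(i) If $\dim\cA\ge2$, then $\dim A_r\ge2$. For $1<i<r$ we have $d_i\ge3$, so $A_i\ne0$ by \eqref{dims}. Thus Proposition \ref{degen} applies. If $\dim\cA=1$, we use Proposition \ref{necess}.

It remains to show that for reduced $D$ the condition $M_\chi\ne G$ is closed. Let $V$ be one of the representations in Lemma \ref{test}. The trivializations \eqref{fuchs} extend the associated bundle to a bundle $\mathcal V$ on $X$ which does not depend on $\chi\in\cA$. It carries a logarithmic connection depending algebraically on $\chi$, whose residues have fixed eigenvalues. The degree of a $\nabla$-stable subbundle is minus the sum of the traces of the residues on it, so it takes only finitely many values. For each rank and degree, the subsheaves of $\mathcal V$ form a projective Quot scheme. Being $\nabla$-stable is a closed condition on the product of this scheme with $\cA$. Projecting to $\cA$, we see that the reducible locus is closed.

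(ii) It suffices to show that the pullback of $\chi$ to $Y$ has abelian Galois group. This pullback has trivial local monodromy in $PGL_h$ at every point where $dw$ is regular. In genus $0$ this follows from (a), which says that the local monodromy on $X$ is semisimple of order $h$. In genus $1$ the function $a_2$ is even about the singular point. So the Frobenius recursion proceeds in steps of two, and an odd exponent difference produces no logarithm.

If $Y$ is elliptic or $\xi=e^w$, all singularities on $Y$ are regular; in the second case this follows from (b). The Galois group is then the closure of a quotient of $\Z^2$ or $\Z$. If $\xi=w$ and $Y=X$, then $L$ has constant coefficients by (b).

In the remaining case $\xi=w$, and $X$ is the quotient of $Y$ by the rotations $w\mapsto\zeta w$, $\zeta^h=1$. By (b) and the invariance of $a_j(dw)^j$, after a shift of $t$ the equation becomes
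\begin{equation}\label{bessel}
\prod_{i=1}^h(w\pa_w-b_i)\,y=tw^hy,\qquad \sum_ib_i=\frac{h(h-1)}2.
\end{equation}
By (a), the differences of the $b_i$ are integers not divisible by $h$. In view of their sum, the $b_i$ are integers representing all classes modulo $h$. For $t=0$ the solutions are rational. For $t\ne0$, the map $y\mapsto(w\pa_w-b_i)y$ sends solutions of \eqref{bessel} to solutions of the same equation with $b_i$ replaced by $b_i+h$. It is injective, since $w^{b_i}$ is not a solution. So the differential module depends only on the $b_i$ modulo $h$, and is isomorphic to that of $\pa_w^h-t$. Its Galois group is abelian. \qed

\end{document}
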